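\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reldist}{\mathrm{rel}\text{-}\mathrm{dist}}
\newcommand{\Guess}{\textsc{Guess}}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Write}{\textsc{Write}}

\title{A Short Proof that Juntas and Junta Subclasses\\ are Testable with Relative Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Pires, Pitassi and Servedio proved that every permutation-closed class of $k$-juntas has a relative-error tester making $\tilde O((k/\eps)\log L)$ queries and samples, where $L$ counts the members of the class on $k$ fixed variables. We give a short, self-contained proof with the sharper bound $O(k\log k+(k/\eps)\log(2L))$. Its main tool is a six-query formula which, applied to \emph{any} Boolean function, returns the value of one fixed hidden variable with constant probability. This lets us dispense with testing for literals. A renaming argument lets us dispense with approximating the members of the class. The same tools test $k$-juntas with $O(k\log k+k/\eps)$ queries and samples.
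\end{abstract}

\section{Introduction}

A \emph{$k$-junta} is a function $f:\zo^n\to\zo$ whose value is determined by some $k$ of its variables. Deciding from few queries whether a function is a junta, or a junta of a prescribed form such as a small decision tree, is a basic problem of property testing \cite{FKR,DLM}. In the standard model $O(k\log k+k/\eps)$ queries suffice for juntas \cite{Bla}, which is optimal for constant $\eps$ \cite{Sag}. Subclasses of juntas are handled by ``implicit learning,'' in which the tester learns the function without locating its variables \cite{DLM,Bsh20}.

Chen, Pires, Pitassi and Servedio \cite{CPPSb} extended these results to the \emph{relative-error} model. This paper gives a simpler proof of their theorems. The only outside fact that the proof uses is the orthonormality of the Fourier basis.

\subsection{Prior results on relative-error testing}

The standard model regards every sparse function as close to the constant $0$. To make sparse functions worth testing, \cite{CDHa} proposed measuring distance by
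\[
\reldist(f,g)=\frac{|f^{-1}(1)\,\triangle\, g^{-1}(1)|}{|f^{-1}(1)|},
\]
and allowing the tester to draw uniform satisfying assignments of $f$ as well as to query $f$. That paper studied monotonicity. Later work found testers with complexity independent of $n$ for conjunctions and decision lists \cite{CPPSa}, juntas and their subclasses \cite{CPPSb}, and $s$-term DNFs \cite{CPPSc}. Halfspaces have no such tester \cite{CDHb}.

\subsection{Junta testing with relative error and our results}

We begin with the class of all $k$-juntas, for which we match the standard-model bound of \cite{Bla}. Throughout, $1\le k\le n$ and $0<\eps<1/2$.

\begin{theorem}[Juntas]\label{thm:junta}
The class of $k$-juntas has a relative-error $\eps$-tester that uses $O(k\log k+k/\eps)$ queries and samples.
\end{theorem}

By a \emph{subclass of $k$-juntas} we mean a nonempty set $\cC$ of $k$-juntas on $\zo^n$ that is closed under permutations of the variables. Let $L$ be the number of functions in $\cC$ that depend only on $x_1,\dots,x_k$; this is $|\cC(k)^*|$ in the notation of \cite{CPPSb}. The next statement implies the main theorem of that paper.\footnote{We write $\log(2L)$ so that the bound is meaningful when $L=1$, as it is for parities of exactly $k$ variables.}

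\begin{theorem}[Junta subclasses]\label{thm:main}
Every subclass $\cC$ of $k$-juntas has a relative-error $\eps$-tester that uses $O\big(k\log k+(k/\eps)\log(2L)\big)$ queries and samples.
\end{theorem}

\begin{corollary}\label{cor:apps}
For $k\ge2$, size-$k$ decision trees, size-$k$ branching programs and size-$k$ Boolean formulas each have a relative-error $\eps$-tester that uses $O((k^2\log k)/\eps)$ queries and samples.
\end{corollary}

Table~\ref{tab} compares these bounds with earlier ones. As in \cite{CPPSb}, we count oracle calls and not running time.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}llll@{}}
\toprule
Class & Standard model & Relative error \cite{CPPSb} & Relative error, here\\
\midrule
$k$-juntas & $O(k\log k+\frac k\eps)$ \cite{Bla} & $O(\frac k\eps\log\frac k\eps)$ & $O(k\log k+\frac k\eps)$\\
Subclass $\cC$ & $\tilde O(\frac{k+\log L}{\eps})$ \cite{Bsh20} & $\tilde O(\frac{k\log L}{\eps})$ & $O(k\log k+\frac{k\log(2L)}{\eps})$\\
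Size-$k$ decision trees & $\tilde O(\frac k\eps)$ \cite{Bsh20} & $\tilde O(\frac{k^2}{\eps})$ & $O(\frac{k^2\log k}{\eps})$\\
\bottomrule
\end{tabular}
\caption{Numbers of oracle calls. The subclass bound of \cite{Bsh20} needs further closure properties.}
\label{tab}
\end{table}

\subsection{Techniques}

The outer plan is that of \cite{CPPSb}, which builds on \cite{Bla,DLM,Bsh19,Bsh20}. One finds blocks of variables that should each hide one relevant variable, and reads the hidden variables in some positive samples. One then takes the consistent hypothesis with the fewest satisfying assignments and checks it against $f$, using block flips to produce test points. We change the two parts of this plan that need the most supporting machinery.

\begin{itemize}
\item \textbf{No literal test.} In \cite{Bsh20,CPPSb} each block is first tested for closeness to a literal. Values are then recovered by a second procedure that is valid under this promise. The simplified standard-model tester of Bshouty and Haddad \cite{BH} keeps this division, and the DNF tester of \cite{CPPSc} also has a separate literal check. We instead attach a coordinate to \emph{every} function on a block, and guess its value correctly with probability at least $1/6$ (Lemma~\ref{lem:guess}). The tester repeats each guess $15$ times and rejects on any disagreement. Its first wrong reading is then likely to be fatal, so no union bound over blocks or samples is needed.

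\item \textbf{No approximators.} The search for blocks may miss variables of small influence. For this reason \cite{CPPSb} learn over an auxiliary family of majority-vote approximations to members of $\cC$, and return to $\cC$ through approximate symmetry and triangle inequalities for $\reldist$. We simply rename the missed variables to arbitrary spare coordinates. The renamed function is close to $f$, belongs to $\cC$, and has exactly as many satisfying assignments as $f$. So all our hypotheses lie in $\cC$ itself.
\end{itemize}

The formula behind Lemma~\ref{lem:guess} is assembled from known pieces: the self-corrector of \cite{BLR} and the product check used in \cite{ALM,BGS,PRS}, analyzed with Fourier coefficients in the manner of \cite{BCH}. Allowing a decoder to abort is the idea of relaxed local decoding \cite{BGH}. Lemma~\ref{lem:rho} is the usual relation between influence and distance to juntas \cite{FKR}, a relative version of which is used in \cite{CPPSb}. Lemma~\ref{lem:occam} is Occam's razor \cite{BEHW}. We prove all of these lemmas below.

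\subsection{Future work}

We spend $\Theta(k)$ queries on each of $\Theta(\log(2L)/\eps)$ samples. We do not know whether the additive bound $\tilde O((k+\log L)/\eps)$ can be achieved with relative error.

\subsection{Organization}

Section~\ref{sec:prelim} gives background, Section~\ref{sec:alg} presents the subclass tester, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:junta} treats the class of all juntas.

\section{Background and Preliminaries}\label{sec:prelim}

The input is a function $f:\zo^n\to\zo$ with $F:=f^{-1}(1)\neq\emptyset$. A tester may query $f$ and may draw independent uniform samples $u\sim F$. With probability at least $2/3$, it must accept if $f\in\cC$, and must reject if $f$ is \emph{$\eps$-far} from $\cC$, meaning that $\reldist(f,g)\ge\eps$ for all $g\in\cC$.

For $X\subseteq[n]$, we write $u_X$ for the restriction of $u$ to $X$, and $u_X\circ w$ for its concatenation with $w\in\zo^{[n]\setminus X}$. An \emph{$X$-junta} is a function that depends only on coordinates in $X$. Define
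\[
d(X)=\min_{X\text{-juntas }\varphi}\reldist(f,\varphi),
\qquad
\rho(X)=\Pr_{u\sim F,\ w\text{ uniform}}\big[f(u_X\circ w)=0\big].
\]
Enlarging $X$ cannot increase $d(X)$.

\begin{lemma}\label{lem:rho}
For every $X\subseteq[n]$ we have $d(X)/2\le\rho(X)\le d(X)$.
\end{lemma}

\begin{proof}
Let $q_z$ be the density of $F$ in the subcube $\{x:x_X=z\}$. Then
\[
\rho(X)=\frac{\sum_z q_z(1-q_z)}{\sum_z q_z},\qquad
d(X)=\frac{\sum_z\min(q_z,1-q_z)}{\sum_z q_z},
\]
and $q(1-q)$ lies between $\frac12\min(q,1-q)$ and $\min(q,1-q)$.
\end{proof}

Arithmetic on bits and strings is modulo $2$, and $\langle S,a\rangle=\sum_{i\in S}a_i$. Given $\psi:\zo^B\to\zo$, expand $(-1)^{\psi(y)}=\sum_{S\subseteq B}\alpha_S(-1)^{\langle S,y\rangle}$ and put $p(S)=\alpha_S^2$. Orthonormality gives
\begin{equation}\label{eq:fourier}
\E_y\big[(-1)^{\psi(y)+\psi(y+a)}\big]=\sum_{S\subseteq B}p(S)\,(-1)^{\langle S,a\rangle}
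\qquad\text{for all }a\in\zo^B.
\end{equation}
Taking $a=0$ shows that $p$ is a probability distribution.

\section{Testing Subclasses of Juntas}\label{sec:alg}

\subsection{Notation}

A \emph{block} is a nonempty set $B\subseteq[n]$ together with a function $\psi:\zo^B\to\zo$ that can be evaluated with at most one query to $f$. The tester builds a list of disjoint blocks $(B_1,\psi_1),\dots,(B_h,\psi_h)$ with $h\le k$. Lemma~\ref{lem:guess} will assign each block a \emph{hidden coordinate} $\tau_i\in B_i$, which the tester need not know. Write $J=\{\tau_1,\dots,\tau_h\}$ and $x_\tau=(x_{\tau_1},\dots,x_{\tau_h})$.

Let $\cH_h$ be the set of $g:\zo^h\to\zo$ such that $x\mapsto g(x_1,\dots,x_h)$ is in $\cC$. Then $|\cH_h|\le L$. By closure under permutations, the functions $x\mapsto g(x_\tau)$ with $g\in\cH_h$ are exactly the $J$-juntas in $\cC$. The set of satisfying assignments of such a function is
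\[
G_g=\{x\in\zo^n: g(x_\tau)=1\},\qquad |G_g|=2^{n-h}|g^{-1}(1)|.
\]

\subsection{Overview of the main algorithm}

The tester accesses the hidden coordinates through two subroutines. $\Read(x)$ is meant to return $x_\tau$, and $\Write(z)$ is meant to return a uniform $x$ with $x_\tau=z$. Using them, Phase~3 finds a hypothesis $g$ for which $G_g$ nearly contains $F$, and Phase~4 checks that $F$ nearly contains $G_g$.

\begin{framed}
\noindent\textbf{Algorithm 1: the subclass tester.} Let
\[
\delta=\eps/100,\qquad m=\lceil\ln(20L)/\delta\rceil,\qquad s=\lceil5/\eps\rceil,\qquad T=80km.
\]
\begin{description}
\item[Phase 1: Find blocks.] Place each coordinate independently and uniformly in one of $r=10k^2$ parts $P_1,\dots,P_r$. Start with an empty list of blocks, and let $X$ denote the union of the blocks found so far in this phase. Repeat $T$ times: draw $u\sim F$ and a uniform $w$; if $f(u_X\circ w)=0$, add a block by the binary search described below. Reject as soon as there are more than $k$ blocks.
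\item[Phase 2: Add spare coordinates.] While there are fewer than $k$ blocks and some $j\in[n]$ lies in none of them, add the block $\{j\}$ with $\psi(y)=y_j$. Let $h$ be the final number of blocks.
\item[Phase 3: Choose a hypothesis.] Draw $u^1,\dots,u^m\sim F$ and set $z^t=\Read(u^t)$. Call $g\in\cH_h$ \emph{consistent} if $g(z^t)=1$ for all $t$. Reject if no $g$ is consistent. Otherwise choose a consistent $g$ that minimizes $|g^{-1}(1)|$, breaking ties by a fixed rule.
\item[Phase 4: Check it.] Repeat $s$ times: draw $z\sim g^{-1}(1)$ and reject if $f(\Write(z))=0$. Accept if no rejection has occurred.
\end{description}
\end{framed}

For the binary search, let $v^i$ agree with $u_X\circ w$ on $P_1\cup\dots\cup P_i$ and with $u$ elsewhere. Since $f(v^0)=1$ and $f(v^r)=0$, we can find an $i$ with $f(v^{i-1})\ne f(v^i)$ using $\lceil\log_2r\rceil$ queries. The new block is $P_i$, with the nonconstant function $\psi(y)=f(y\circ v^i_{[n]\setminus P_i})$. This part was not already listed, because all the $v^i$ agree on $X$.

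\subsection{The \Guess, \Read\ and \Write\ subroutines}

Fix a block $(B,\psi)$. For $a\in\zo^B$, let $D(a)$ denote the random bit $\psi(y)+\psi(y+a)$, with a fresh uniform $y$ at each use. On input $u\in\zo^B$, draw uniform $a,b\in\zo^B$ and a uniform bit $c$, and set
\[
\Guess(\psi,u)=c+D(a)\,D(b)+D(u+c\mathbf 1+ab).
\]
Here $ab$ is the coordinatewise product and $\mathbf 1$ is the all-ones string. This takes six evaluations of $\psi$.

\begin{lemma}\label{lem:guess}
For every $\psi:\zo^B\to\zo$ there is a coordinate $\tau\in B$ such that
\[
\Pr[\Guess(\psi,u)=u_\tau]\ge 1/6\qquad\text{for all }u\in\zo^B.
\]
If $\psi$ is a literal $y_j$ or $1+y_j$, then $\tau=j$ and the probability is $1$.
\end{lemma}

\begin{proof}
Choose $\tau$ to maximize $p(\{\tau\})$. If $\psi$ is a literal on $j$, then $\tau=j$ and $D(a)=a_j$ for all $a$, so the output is $c+a_jb_j+(u_j+c+a_jb_j)=u_j$.

For general $\psi$, equation \eqref{eq:fourier} says that for each fixed $a$ the bit $D(a)$ is distributed as $\langle S,a\rangle$ with $S\sim p$. The output is therefore distributed as
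\[
Q=\langle S_3,u\rangle+(1+|S_3|)\,c+\sum_{i\in S_1,\,j\in S_2}a_ib_j+\sum_{i\in S_3}a_ib_i,
\]
where $S_1,S_2,S_3\sim p$ are independent of each other and of $a,b,c$. Fix the three sets, and write the last two sums together as $a^{\mathsf T}Mb$ for a matrix $M$ over $\mathbb F_2$. There are three cases.
\begin{itemize}
\item If $|S_3|$ is even, then $c$ makes $Q$ uniform.
\item If $M\ne0$, then $Mb\neq0$ with probability at least $1/2$, and in that event $a$ makes $Q$ uniform.
\item Otherwise $S_1\times S_2=\{(i,i):i\in S_3\}\ne\emptyset$. This forces $S_1=S_2=S_3=\{i\}$ for some $i$, and then $Q=u_i$.
\end{itemize}
So $Q=u_\tau$ with probability at least $1/4$, unless $S_1=S_2=S_3=\{i\}$ with $i\ne\tau$. Every $i\neq\tau$ has $p(\{i\})\le1/2$, so this exception has probability $\sum_{i\ne\tau}p(\{i\})^3\le1/4$. Finally, $\frac34\cdot\frac14>\frac16$.
\end{proof}

Given the list of blocks, the other two subroutines are as follows.
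\begin{description}
\item[$\Read(x)$.] Compute the vector $\big(\Guess(\psi_i,x_{B_i})\big)_{i\le h}$ independently $15$ times. If the $15$ vectors are equal, return their common value. Otherwise the whole tester rejects.
\item[$\Write(z)$.] Draw a uniform $y\in\zo^n$. For each $i$ at which $\Read(y)$ differs from $z$, flip all bits of $y$ in $B_i$. Return the resulting string.
\end{description}

The \emph{ideal} version of a tester is the one in which $\Read(x)$ is replaced by $x_\tau$. In the ideal version, $\Write(z)$ is uniform on $\{x:x_\tau=z\}$. Indeed, each such $x$ comes from exactly $2^h$ strings $y$, namely those obtained from $x$ by flipping some of the blocks.

\begin{lemma}\label{lem:ideal}
Consider a tester that fixes a list of disjoint blocks and then calls $\Read$ any number of times. Conditioned on the list,
\[
\Pr[\text{the tester accepts}]\le\Pr[\text{its ideal version accepts}]+1/10.
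\]
If every $\psi_i$ is a literal, the two versions behave identically.
\end{lemma}

\begin{proof}
The last claim is immediate from Lemma~\ref{lem:guess}. For the first, run both versions with the same samples and the same coins outside $\Read$. Say that a call $\Read(x)$ is \emph{faulty} if the first of its $15$ vectors is not $x_\tau$. If the tester accepts without making a faulty call, then the ideal version accepts too.

Now condition on the run up to and including the first vector of the first faulty call. This vector is wrong at some index $i$. Each of the other $14$ guesses at index $i$ is right with probability at least $1/6$, independently, and a single right guess causes rejection. So the probability of making a faulty call and still accepting is at most $(5/6)^{14}<1/10$.
\end{proof}

\section{Completeness and soundness of the subclass tester:\\ Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:apps}}\label{sec:analysis}

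In the ideal version, $g$ is consistent exactly when $G_g$ contains all $m$ samples, and Phase~4 queries $f$ at independent uniform points of $G_g$. The following lemma serves both halves of the analysis.

\begin{lemma}\label{lem:occam}
Fix the list of blocks. In the ideal version, with probability at least $19/20$, every consistent $g$ satisfies $|F\setminus G_g|\le\delta|F|$.
\end{lemma}

\begin{proof}
A function that violates the bound is consistent with probability at most $(1-\delta)^m\le1/(20L)$, and $|\cH_h|\le L$.
\end{proof}

\subsection{The analysis when $f\in\cC$}

Let $R$ be the set of relevant coordinates of $f$, so $|R|\le k$. Call the partition \emph{good} if no part contains two elements of $R$. It fails to be good with probability at most $\binom k2/r\le1/20$. From now on $X$ denotes the union of the blocks at the end of Phase~1.

\begin{lemma}\label{lem:phase1}
Let $f$ be a $k$-junta and fix a good partition. Then Phase~1 does not reject, each block that it finds contains exactly one element of $R$ and its function is a literal on that coordinate, and $\E[d(X)]\le2k/T$.
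\end{lemma}

\begin{proof}
The function of each block found is a nonconstant restriction of $f$. The block therefore meets $R$, necessarily in one coordinate, and the function is a literal on it. In particular at most $k$ blocks are found.

Let $X_t\subseteq X$ be the union of the blocks found before round $t$. Given the past, round $t$ finds a block with probability $\rho(X_t)$. By Lemma~\ref{lem:rho},
\[
k\ \ge\ \sum_{t=1}^T\E[\rho(X_t)]\ \ge\ \frac12\sum_{t=1}^T\E[d(X_t)]\ \ge\ \frac T2\,\E[d(X)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rename}
Let $f\in\cC$ and fix a good partition. For every outcome of Phases~1 and~2 there is a $g^*\in\cH_h$ with $|G_{g^*}|=|F|$ and $|F\setminus G_{g^*}|\le2d(X)|F|$.
\end{lemma}

\begin{proof}
If Phase~1 finds $j$ blocks, then $R\cap X=\{\tau_1,\dots,\tau_j\}$. Hence $|R\setminus X|\le\min(k-j,\,n-|X|)$, which is the number of spare coordinates added in Phase~2. So some permutation of $[n]$ fixes every element of $X$ and sends $R\setminus X$ into the spare coordinates. Renaming the variables of $f$ by this permutation gives a $J$-junta $f'\in\cC$. Thus $f'(x)=g^*(x_\tau)$ for some $g^*\in\cH_h$, and $|G_{g^*}|=|F|$.

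Let $\varphi$ be an $X$-junta closest to $f$. The renaming does not change $\varphi$, so each of $f$ and $f'$ differs from $\varphi$ on $d(X)|F|$ inputs. They therefore differ from each other on at most $2d(X)|F|$ inputs.
\end{proof}

\begin{theorem}\label{thm:yes}
Algorithm~1 accepts every $f\in\cC$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
Fix a good partition. All block functions are literals, so the tester behaves as its ideal version. The samples of Phase~3 are independent of $g^*$, so by Lemmas~\ref{lem:phase1} and~\ref{lem:rename}, $g^*$ is inconsistent with probability at most $m\,\E[2d(X)]\le4km/T=1/20$.

Suppose that $g^*$ is consistent and that the event of Lemma~\ref{lem:occam} holds. Then Phase~3 chooses some $g$, and $G=G_g$ satisfies $|G|\le|G_{g^*}|=|F|$. Each round of Phase~4 rejects with probability
\[
1-\frac{|F\cap G|}{|G|}\ \le\ 1-\frac{|F\cap G|}{|F|}\ \le\ \delta,
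\]
so Phase~4 rejects with probability at most $s\delta\le1/10$. Counting also the chance that the partition is not good, the tester rejects with probability at most $3/20+1/10=1/4$.
\end{proof}

\subsection{The analysis when $f$ is far from $\cC$}

\begin{theorem}\label{thm:no}
Algorithm~1 rejects every $f$ that is $\eps$-far from $\cC$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
Fix any list of blocks with which the tester reaches Phase~3, and consider the ideal version. Suppose that the event of Lemma~\ref{lem:occam} holds and that Phase~3 chooses some $g$. Let $G=G_g$. Since $x\mapsto g(x_\tau)$ belongs to $\cC$, we have $|F\triangle G|\ge\eps|F|$, and hence $|G\setminus F|\ge(\eps-\delta)|F|$. Each round of Phase~4 rejects with probability
\[
\frac{|G\setminus F|}{|G|}\ \ge\ \frac{|G\setminus F|}{|G\setminus F|+|F|}\ \ge\ \frac{\eps-\delta}{\eps-\delta+1}\ \ge\ \frac\eps2 .
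\]
All $s$ rounds pass with probability at most $e^{-5/2}<1/10$. So the ideal version accepts with probability at most $1/20+1/10$. By Lemma~\ref{lem:ideal}, the tester accepts with probability at most $1/4$.
\end{proof}

\subsection{Query complexity}

Phase~1 uses $O(T)$ queries and samples, together with at most $k+1$ binary searches of $\lceil\log_2r\rceil$ queries each. Phases~3 and~4 use $m$ samples, $s$ direct queries, and $m+s$ calls to $\Read$ of at most $90k$ queries each. The total is $O(k\log k+km)=O(k\log k+(k/\eps)\log(2L))$. With Theorems~\ref{thm:yes} and~\ref{thm:no}, this proves Theorem~\ref{thm:main}.\qed

\subsection{Applications: Proof of Corollary~\ref{cor:apps}}

Each of the three classes is a subclass of $k$-juntas. A size-$k$ tree, program or formula over $x_1,\dots,x_k$ can be described with $O(k\log k)$ bits, as in \cite{DLM}. So $\log(2L)=O(k\log k)$, and Theorem~\ref{thm:main} applies.\qed

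\section{Testing Juntas with Relative Error: Proof of Theorem~\ref{thm:junta}}\label{sec:junta}

No hypothesis needs to be learned in this case.

\begin{framed}
\noindent\textbf{Algorithm 2: the junta tester.} Run Phase~1 with $T=40ks$, where $s=\lceil5/\eps\rceil$. Then repeat $s$ times: draw $u\sim F$ and reject if $f(\Write(\Read(u)))=0$. Accept if no rejection has occurred.
\end{framed}

This uses $O(k\log k+k/\eps)$ queries and samples. In the ideal version, $\Write(\Read(u))$ is distributed as $u_J\circ w$ with $w$ uniform, so each of the last $s$ rounds rejects with probability $\rho(J)$.

Suppose that $f$ is a $k$-junta and the partition is good. By Lemmas~\ref{lem:ideal} and~\ref{lem:phase1}, the tester behaves as its ideal version and $J=R\cap X$. Since $f$ depends only on $R$, we get $\rho(J)=\rho(X)\le d(X)$. So the tester rejects with probability at most $s\,\E[d(X)]\le1/20$. Including the chance that the partition is not good, this becomes $1/10$.

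Suppose instead that $f$ is $\eps$-far from every $k$-junta. If Phase~1 does not reject, then $|J|\le k$, and so $\rho(J)\ge d(J)/2\ge\eps/2$. The ideal version accepts with probability at most $e^{-5/2}<1/10$. By Lemma~\ref{lem:ideal}, the tester accepts with probability at most $1/5$.\qed

\end{document}
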